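\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bte}{{\boldsymbol{\theta}}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zd}{z^\dagger}
\newcommand{\tp}[1]{^{\otimes #1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
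\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title{A Short Proof of Modular Nuclearity\\ in Integrable Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-dimensional quantum field theories defined by a finite massive particle spectrum and a regular factorizing S-matrix $S$. Alazzawi and Lechner proved that their wedge algebras satisfy the modular nuclearity condition above a minimal splitting distance, provided that $S$ has a certain intertwining property and that $S(0)$ is minus the tensor flip. We give a short proof of this theorem which needs neither of these two assumptions.

The proof uses complex analysis in one variable only. Its main step is an elementary trace inequality, which reduces the nuclearity estimate to counting the states of an ideal Bose gas. The result applies in particular to the S-matrices of the $O(N)$ $\sigma$-models.
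\end{abstract}

\section{Introduction and Overview}

This article is concerned with the operator-algebraic construction of integrable quantum field theories from their two-particle S-matrix $S$, a program that originates in the work of Schroer \cite{Sch}. For a general finite particle spectrum, Lechner and Sch\"utzenhofer \cite{LS} associated with $S$ a Hilbert space $\Hil$ with vacuum $\Omega$ and a von Neumann algebra $\M=\F(W_R)$ of operators localized in the right wedge. What remains is to show that the theory contains operators localized in {\em bounded} regions. By \cite{BL,L08}, it does if the modular nuclearity condition of \cite{BDL} holds, i.e.\ if for some $s>0$ the map
\begin{equation}\label{eq:Xi}
 \Xi(s):\M\to\Hil\,,\qquad \Xi(s)A:=\Delta^{1/4}U_sA\Omega\,,
\end{equation}
is nuclear. Here $\Delta$ is the modular operator of $(\M,\Omega)$, and $U_s$ is the spatial translation by $s$.

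\medskip

Extending the scalar analysis of \cite{L05,L08}, and correcting an estimate in \cite{L08}, Alazzawi and Lechner \cite[Thm.~5.3]{AL} proved that $\Xi(s)$ is nuclear for all sufficiently large $s$ if $S$ is regular, has their ``intertwining property'', and satisfies $S(0)=-F$, where $F$ is the tensor flip. They verified the intertwining property for a family of diagonal S-matrices and left it open for the $O(N)$ $\sigma$-models. We prove the same conclusion for {\em every} regular $S$, with an explicit bound on the minimal distance (Thm.~\ref{thm:main}).

The proof in \cite{AL} has two parts. First, the $n$-particle wavefunctions $(A\Omega)_n$ are continued to a tube in $\Cl^n$ by means of a calculus of contraction diagrams, the Malgrange--Zerner theorem and the edge-of-the-wedge theorem. Hardy space bounds on a smaller tube, of width of order $1/n$, then control the nuclear norm of the $n$-particle part of $\Xi(s)$, but only up to a factor $n^n$. Second, an analytic intertwiner maps the wavefunctions to antisymmetric ones, for which the Pauli principle supplies a compensating factor $1/n!$.

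\medskip

Our starting point is that the Pauli principle is not needed for this compensation. Analyticity in a strip of width $1/n$, together with damping of large rapidities, leaves of the order of $n$ effective one-particle states, and the number of ways to distribute $n$ {\em bosons} over that many states is only exponential in $n$. As $S$ is unitary, an $S$-symmetric subspace should be no larger than the Bose subspace, apart from an exponential factor for the internal degrees of freedom.

The obstacle to this argument is that the $S$-symmetrization $P_n$ does not commute with the operators that express analyticity. Lemma~\ref{lem:compress} removes it: if a map with values in the range of a projection $P$ factors through a positive operator $R$, then its nuclear norm is controlled by $\Tr(PR)$, whether or not $P$ and $R$ commute. For a suitable $R$, the trace $\Tr(P_nR)$ is a sum over permutations in which $S$ can be discarded by taking absolute values (Lemma~\ref{lem:trace}).

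The first part of the proof becomes short as well. We keep the scheme of \cite{L05} and \cite[Prop.~4.5]{AL}: continue in one rapidity, transfer the bound to the others by $S$-symmetry, and interpolate. But we phrase it in terms of domains of commuting selfadjoint operators. Interpolation is then just convexity of the exponential function, and no prior continuation to a tube is required (Prop.~\ref{prop:bound}).

\medskip

Section~\ref{sec:models} recalls the models. Section~\ref{sec:modular} identifies $\Delta$ and proves the lemma on nuclear maps, Section~\ref{sec:wave} contains the bound on wavefunctions, and Section~\ref{sec:main} the theorem and its consequences. Besides textbook operator theory, the proof relies only on the construction of the wedge algebras in \cite{LS} and on a standard fact about the one-particle space of a free field. It uses no result of \cite{AL}.

\section{Wedge algebras from a factorizing S-matrix}\label{sec:models}

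\subsection{S-symmetric Fock space}

We work in the setting of \cite{LS} and \cite[Sect.~2]{AL}. The one-particle space is $\Hil_1=L^2(\Rl,d\te)\otimes\K$, where $\K$ has an orthonormal basis labeled by $\alpha=1,\dots,d$. Each label has a mass $m_\alpha>0$ and a conjugate $\bar\alpha$ of the same mass. We choose units in which the mass gap $m_\circ=\min_\alpha m_\alpha$ equals $1$, and put $p_\alpha(\te)=m_\alpha(\cosh\te,\sinh\te)$. Scalar products are linear in the second entry.

An {\em S-matrix} is a bounded continuous function $S$ from the strip $0\le\im\zeta\le\pi$ to $\B(\K\otimes\K)$, analytic in the interior, with $S(\te)^*=S(\te)^{-1}=S(-\te)$ for real $\te$. It is required to satisfy the Yang--Baxter equation, crossing symmetry, and PCT, translation and gauge invariance \cite[Def.~2.1]{AL}. These last conditions enter only through the results of \cite{LS} recalled in this section. $S$ is {\em regular} if it has a bounded analytic extension to a strip $-\kappa'<\im\zeta<\pi+\kappa'$ with $\kappa'>0$. We fix a regular $S$ and a number $0<\kappa<\min\{\kappa',\frac\pi2\}$, and set
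\begin{equation}
 \sigma:=\sup_{|\im\zeta|\le\kappa}\|S(\zeta)\|\in[1,\infty)\,.
\end{equation}

The symmetric group $\mathfrak S_n$ has a unitary representation on $\Hil_1\tp n=L^2(\Rl^n,\K\tp n)$ of the form
\begin{equation}\label{eq:Dn}
 (D_n(\rho)\Psi)(\bte)=S_n^\rho(\bte)\,\Psi(\te_{\rho(1)},\dots,\te_{\rho(n)})\,,
\end{equation}
with unitary matrices $S_n^\rho(\bte)$. For the transposition of $j$ and $j+1$, the matrix is $S(\te_{j+1}-\te_j)$, acting on the tensor factors $j$ and $j+1$. The mean $P_n=\frac1{n!}\sum_\rho D_n(\rho)$ is the orthogonal projection onto the subspace $\Hil_n$ of invariant vectors. We put $\Hil=\bigoplus_{n\ge0}\Hil_n$ with $\Hil_0=\Cl\Omega$, and write $\D$ for the vectors of finite particle number. Note that $\Hil_n\subset\Hil_1\otimes\Hil_{n-1}$.

Poincar\'e transformations and the PCT operator act on $\Hil$ by
\begin{align*}
 (U(a,t)\Psi)^{\alpha_1\dots\alpha_n}(\bte)&=e^{i\sum_jp_{\alpha_j}(\te_j)\cdot a}\,\Psi^{\alpha_1\dots\alpha_n}(\te_1-2\pi t,\dots,\te_n-2\pi t)\,,\\
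 (J\Psi)^{\alpha_1\dots\alpha_n}(\bte)&=\overline{\Psi^{\bar\alpha_n\dots\bar\alpha_1}(\te_n,\dots,\te_1)}\,.
\end{align*}
Thus $U_s=U((0,s),0)$ multiplies by the diagonal matrix $u_s(\bte)$ with entries $\exp(-is\sum_jm_{\alpha_j}\sinh\te_j)$. The Hamiltonian $H$ multiplies by the diagonal matrix with entries $\sum_jm_{\alpha_j}\cosh\te_j$. We regard both as operators on all of $\Hil_1\tp n$, where $H\ge n$.

For $h\in\Hil_1$ and $\Phi\in\Hil_{n-1}$, one defines $\zd(h)\Phi=\sqrt n\,P_n(h\otimes\Phi)$, and $z(h)$ as the adjoint of $\zd(h)$ on $\D$. In particular $\|z(h)\Phi\|\le\sqrt{n-1}\,\|h\|\|\Phi\|$.

\subsection{Imaginary shifts of rapidities}

On $\Hil_1\tp n$ we consider the commuting selfadjoint operators $L_j=-i\partial/\partial\te_j$. We write $\bla\cdot L=\sum_j\lambda_jL_j$ for $\bla\in\Rl^n$, and simply $L$ if $n=1$. With $\one=(1,\dots,1)$, the boosts are $U(0,t)=e^{-2\pi it\,\one\cdot L}$. The operator $e^{\bla\cdot L}$ continues a wavefunction from $\bte$ to $\bte-i\bla$, and the following product rule is all the complex analysis that we need.

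\begin{lemma}\label{lem:shift}
Let $\Psi\in\dom e^{\bla\cdot L}$. Let $u$ be a $\B(\K\tp n)$-valued function such that $u(\bte+w\bla)$ is bounded and continuous for $\bte\in\Rl^n$, $-1\le\im w\le0$, and analytic in $w$ for $-1<\im w<0$. Then $u\Psi\in\dom e^{\bla\cdot L}$, and
\begin{equation*}
 e^{\bla\cdot L}\,u\Psi=u(\,\cdot-i\bla)\,e^{\bla\cdot L}\Psi\,.
\end{equation*}
\end{lemma}
\begin{proof}
By the spectral theorem, a vector $\Phi$ lies in $\dom e^{\bla\cdot L}$ if and only if $w\mapsto e^{iw\bla\cdot L}\Phi$ extends from $\Rl$ to a continuous function on $-1\le\im w\le0$ which is analytic in the interior. The value at $w=-i$ is then $e^{\bla\cdot L}\Phi$. For real $w$ we have $e^{iw\bla\cdot L}u\Psi=u(\,\cdot+w\bla)\,e^{iw\bla\cdot L}\Psi$, and the right hand side has such an extension.
\end{proof}

The lemma applies to $u_s$ whenever $s\ge0$ and $\bla\in[0,\pi]^n$, because the entries of $u_s(\bte-i\bla)$ have modulus
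\begin{equation}\label{eq:modulus}
 \exp\Big(-s\sum\nolimits_jm_{\alpha_j}\sin\lambda_j\,\cosh\te_j\Big)\le1\,.
\end{equation}
At the center of this cube, $u_s(\,\cdot-\frac{i\pi}2\one)=e^{-sH}$.

\subsection{Wedge-local fields}

For $f\in\mathscr S(\Rl^2)\otimes\K$ let
\begin{equation*}
 f^{\pm,\alpha}(\te)=\frac1{2\pi}\int d^2x\,e^{\pm ip_\alpha(\te)\cdot x}f^\alpha(x)\,,\qquad (f^*)^\alpha=\overline{f^{\bar\alpha}}\,,
\end{equation*}
so that $(f^*)^+=Jf^-$. The two fields of the model are
\begin{equation*}
 \phi(f)=\zd(f^+)+z(Jf^-)\,,\qquad \phi'(f)=J\zd(Jf^+)J+Jz(f^-)J\,.
\end{equation*}
They are linear in $f$, and $\phi(f)\Omega=\phi'(f)\Omega=f^+$. Let $W_R=\{x:x_1>|x_0|\}$ and $W_L=-W_R$. The following facts from \cite{LS} complete the definition of the model.
\begin{itemize}
\item[$i)$] For $f=f^*$, both fields are essentially selfadjoint on $\D$. The unitary groups of the $\phi'(f)$ with $f=f^*$ supported in $W_R$ generate $\M=\F(W_R)$. Those of the $\phi(g)$ with $g=g^*$ supported in $W_L$ generate $\F(W_L)$.
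\item[$ii)$] $\M$ and $\F(W_L)$ commute, and $\Omega$ is cyclic for both.
\item[$iii)$] $U(0,t)\M U(0,t)^*=\M$ for $t\in\Rl$, and $U_s\M U_s^*\subset\M$ for $s\ge0$.
\end{itemize}
We also recall a fact about the free one-particle space, which does not involve $S$ (cf.\ \cite{BW}). If $f\in C_c^\infty(W_R)\otimes\K$, then $f^+\in\dom e^{\pi L}$ and $e^{\pi L}f^+=f^-$. The space $\C$ of these vectors $f^+$ is dense in $\Hil_1$ and invariant under boosts, and hence a core for $e^{\pi L}$.

Wedge locality will be used in the form of a single identity.

\begin{lemma}\label{lem:comm}
For $A\in\M$, $h\in\C$ and $\Phi\in\D$,
\begin{equation}\label{eq:comm}
 \big\langle\big(\zd(e^{\pi L}h)+z(Jh)\big)\Phi,\,A\Omega\big\rangle=\langle\Phi,AJh\rangle\,.
\end{equation}
\end{lemma}
\begin{proof}
If $g=g^*$ is supported in $W_L$, then $A$ commutes with the unitary group of $\phi(g)$. Differentiation gives $\langle\phi(g)\Phi,A\Omega\rangle=\langle\Phi,A(g^*)^+\rangle$. Both sides are antilinear in $g$, so the condition $g=g^*$ can be dropped. Now write $h=f^+$ and take $g(x)=f(-x)$, for which $g^-=h$, $g^+=e^{\pi L}h$ and $(g^*)^+=Jh$.
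\end{proof}

\section{The modular operator and nuclear maps}\label{sec:modular}

\subsection{The Bisognano--Wichmann property}

The next proposition is known, see \cite{BL} for scalar $S$, \cite[Prop.~3.3]{AL} for the present setting, and \cite{CL} for twisted Araki--Woods algebras. We include a proof for completeness. As in \cite{Mund,BL,AL}, it begins with the one-particle space. The passage to $\Hil$, which in \cite{BL,AL} rests on a core property of the fields, is here an induction based on \eqref{eq:comm}.

\begin{proposition}\label{prop:BW}
$\Delta^{it}=U(0,-t)$. That is, $\Delta$ acts on $\Hil_n$ as $e^{2\pi\,\one\cdot L}$.
\end{proposition}
\begin{proof}
Let $T$ be the closure of $A\Omega\mapsto A^*\Omega$, $A\in\M$, so that $\Delta=T^*T$. If $f=f^*$ is supported in $W_R$, then differentiating the unitary group of $\phi'(f)$ on $\Omega$ gives $Tf^+=f^+$. By antilinearity, $Tf^+=(f^*)^+=Jf^-$ for all $f\in C_c^\infty(W_R)\otimes\K$. On the other hand, \eqref{eq:comm} with $\Phi=\Omega$ reads $\langle e^{\pi L}h,A\Omega\rangle=\langle TA\Omega,Jh\rangle$. We thus have
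\begin{equation*}
 Th=Je^{\pi L}h\,,\qquad T^*Jh=e^{\pi L}h
\end{equation*}
for $h$ in the core $\C$, and therefore for all $h\in\dom e^{\pi L}$. Hence $\Delta$ extends the selfadjoint operator $e^{2\pi L}$ of $\Hil_1$. Their resolvents then agree on $\Hil_1$, and so do their imaginary powers.

It follows that $V:=\Delta^{it}U(0,t)$ is the identity on $\Hil_0\oplus\Hil_1$, and $V^*\M V=\M$ by Tomita's theorem and $iii)$. Suppose that $V=1$ on $\Hil_k$ for all $k<n$, where $n\ge2$. For $\Phi\in\Hil_{n-1}$, the right hand side of \eqref{eq:comm} does not change if $A$ is replaced by $V^*AV$. As $\M\Omega$ is dense, $V$ fixes $(\zd(e^{\pi L}h)+z(Jh))\Phi$, and hence $\zd(e^{\pi L}h)\Phi$. These vectors are total in $\Hil_n$. By induction, $V=1$.
\end{proof}

\subsection{Nuclear maps with values in a subspace}

A linear map from a Banach space to a Hilbert space is {\em nuclear} if it is the sum of a series of bounded rank one maps with summable norms. The infimum of these sums of norms is its nuclear norm $\|\cdot\|_1$.

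The following lemma replaces the intertwiners of \cite{AL}. It is a relative of the Peierls and Berezin trace inequalities for compressions of operators (cf.\ \cite{Ber}), and we claim no novelty for the inequality as such.

\begin{lemma}\label{lem:compress}
Let $P$ be an orthogonal projection and $R$ a positive trace class operator on a Hilbert space $\mathcal G$, and let $Y$ be a bounded linear map from a Banach space to $\mathcal G$. If $RY$ takes its values in $P\mathcal G$, then
\begin{equation*}
 \|RY\|_1\le\Tr(PR)\,\|Y\|\,.
\end{equation*}
\end{lemma}
\begin{proof}
Let $Q$ be the projection onto the closure of the range of $Y$. The compact operator $RQ$ has a singular value decomposition $RQ=\sum_k\mu_k\langle v_k,\cdot\,\rangle w_k$, with $\mu_k>0$ and orthonormal systems $v_k\in Q\mathcal G$, $w_k\in P\mathcal G$. In particular $Rv_k=\mu_kw_k$. The Cauchy--Schwarz inequality for the positive form of $R$ gives
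\begin{equation*}
 \mu_k^2=|\langle w_k,Rv_k\rangle|^2\le\langle w_k,Rw_k\rangle\,\langle v_k,Rv_k\rangle\le\langle w_k,Rw_k\rangle\,\mu_k\,.
\end{equation*}
Hence $\sum_k\mu_k\le\sum_k\langle w_k,Rw_k\rangle\le\Tr(PR)$. Since $RY=\sum_k\mu_k\langle v_k,Y\,\cdot\,\rangle w_k$, the claim follows.
\end{proof}

\section{A bound on wedge-local wavefunctions}\label{sec:wave}

From now on $n\ge1$, and we put
\begin{equation*}
 \eps:=\frac\kappa{4n}\,.
\end{equation*}

\begin{proposition}\label{prop:bound}
There is a constant $C$, independent of $n$, such that for all $A\in\M$ and all $\bla\in[\frac\pi2-\eps,\frac\pi2+\eps]^n$, the vector $U_1(A\Omega)_n$ lies in $\dom e^{\bla\cdot L}$, and
\begin{equation*}
 \|e^{\bla\cdot L}U_1(A\Omega)_n\|\le C\sigma^n\|A\|\,.
\end{equation*}
\end{proposition}
\begin{proof}
Let $\|A\|\le1$ and $\Psi:=(A\Omega)_n$. We consider
\begin{equation*}
 N(\bla):=\|e^{\bla\cdot L}U_1\Psi\|\in[0,\infty]\,,
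\end{equation*}
with $N(\bla)=\infty$ if $U_1\Psi$ is not in the domain, and denote the standard basis of $\Rl^n$ by $e_1,\dots,e_n$.

\smallskip\noindent{\em The first rapidity.} We identify $\Psi\in\Hil_1\otimes\Hil_{n-1}$ with the antilinear Hilbert--Schmidt operator $X:\Hil_{n-1}\to\Hil_1$ given by $\langle h,X\Phi\rangle=\langle h\otimes\Phi,\Psi\rangle$. Clearly $\|X\|\le1$. For $h\in\C$ and $\Phi\in\Hil_{n-1}$, Lemma~\ref{lem:comm} yields
\begin{equation*}
 \sqrt n\,|\langle e^{\pi L}h,X\Phi\rangle|
 =|\langle\Phi,AJh\rangle-\langle z(Jh)\Phi,A\Omega\rangle|
 \le(1+\sqrt{n-1}\,)\,\|h\|\|\Phi\|\,.
\end{equation*}
As $\C$ is a core, $X$ maps into $\dom e^{\pi L}$, and $\|(1+e^{\pi L})X\|\le3$. On $\Hil_1\otimes\Hil_{n-1}$, the translation $U_1$ is the tensor product of the one-particle multiplier $u_1$ with a unitary. So Lemma~\ref{lem:shift} gives
\begin{equation*}
 N(\kappa e_1)=\|e^{\kappa L}u_1X\|_{\rm HS}
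 =\|u_1(\,\cdot-i\kappa)\,e^{\kappa L}X\|_{\rm HS}
 \le3\,\Big\|u_1(\,\cdot-i\kappa)\,\frac{e^{\kappa L}}{1+e^{\pi L}}\Big\|_{\rm HS}\,.
\end{equation*}
The last operator acts on $\Hil_1$. By \eqref{eq:modulus} it is the product of a square integrable function of $\te$ and a square integrable function of $L$, so it is Hilbert--Schmidt. Hence $N(\kappa e_1)\le C$, with a constant $C\ge1$ that depends neither on $n$ nor on $A$.

\smallskip\noindent{\em The other rapidities.} Since $U_1\Psi\in\Hil_n$, this function is reproduced by exchanging $\te_j$ with $\te_{j+1}$ and multiplying by $S(\te_{j+1}-\te_j)$. The exchange turns $L_j$ into $L_{j+1}$. Lemma~\ref{lem:shift}, applied to the factor $S(\te_{j+1}-\te_j)$, therefore gives $N(\kappa e_{j+1})\le\sigma N(\kappa e_j)$. Thus $N(\kappa e_j)\le C\sigma^n$ for all $j$.

\smallskip\noindent{\em Convexity.} We have $N(0)\le1$. With $A_1:=U_1AU_1^*\in\M$, Prop.~\ref{prop:BW} gives
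\begin{equation*}
 N(\pi\one)\le\|\Delta^{1/2}A_1\Omega\|=\|A_1^*\Omega\|\le1\,.
\end{equation*}
Moreover, $N(\bla)^2=\int e^{2\bla\cdot\boldsymbol q}\,d\nu(\boldsymbol q)$, where $\nu$ is the joint spectral measure of $L_1,\dots,L_n$ in $U_1\Psi$. So $N^2$ is convex, and $N\le C\sigma^n$ on the convex hull of $0,\pi\one,\kappa e_1,\dots,\kappa e_n$. This hull contains the cube in question, because
\begin{equation*}
 \bla=\Big(\frac12-\frac\eps\pi\Big)\,\pi\one+\sum_{j=1}^na_j\,\kappa e_j\,,\qquad
 a_j=\frac{\lambda_j-\frac\pi2+\eps}\kappa\in\Big[0,\frac1{2n}\Big]\,,
\end{equation*}
and these nonnegative coefficients add up to at most $1$.
\end{proof}

\section{Modular nuclearity and examples}\label{sec:main}

We will apply Lemma~\ref{lem:compress} on $\mathcal G=\Hil_1\tp n$, with $P=P_n$ and
\begin{equation}\label{eq:R}
 R:=e^{-H}Ke^{-H}\,,\qquad K:=\prod_{j=1}^n\sech(\eps L_j)\,.
\end{equation}
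The operator $K^{1/2}e^{-H}$ is a product of square integrable functions of $(L_1,\dots,L_n)$ and of $\bte$, hence Hilbert--Schmidt. So $R$ is positive and of trace class. We estimate $\Tr(P_nR)$ by the cycle expansion familiar from the ideal Bose gas \cite{Fey}.

\begin{lemma}\label{lem:trace}
$\Tr(P_nR)\le\big(e\,d\,(1+\kappa^{-1})\big)^n$.
\end{lemma}
\begin{proof}
The operator $\sech(\eps L)$ is the convolution with
\begin{equation*}
 k(\te)=\frac1{2\eps}\sech\frac{\pi\te}{2\eps}\,,\qquad 0<k\le\frac{2n}\kappa\,,\qquad\int d\te\,k(\te)=1\,.
\end{equation*}
For $\rho\in\mathfrak S_n$, the operator $D_n(\rho)R$ is the product of the Hilbert--Schmidt operators $D_n(\rho)e^{-H}K^{1/2}$ and $K^{1/2}e^{-H}$. Its trace is thus obtained by composing their kernels and integrating over the diagonal. The matrices $S_n^\rho(\bte)$ in \eqref{eq:Dn} are unitary of size $d^n$, and all masses are at least $1$. Therefore
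\begin{equation*}
 |\Tr(D_n(\rho)R)|\le d^n\int d^n\bte\,\prod_{j=1}^ne^{-2\cosh\te_j}\,k(\te_{\rho(j)}-\te_j)\,.
\end{equation*}
This integral factorizes over the cycles of $\rho$. In each cycle we bound one factor $k$ by $2n/\kappa$, and all exponentials but one by $1$. The remaining factors $k$ form an open chain and integrate to $1$, one after the other. As $\int d\te\,e^{-2\cosh\te}\le e^{-2}\sqrt\pi<\frac12$, each cycle contributes at most $x:=n/\kappa$. Writing $c(\rho)$ for the number of cycles, we arrive at
\begin{equation*}
 \Tr(P_nR)\le\frac{d^n}{n!}\sum_{\rho\in\mathfrak S_n}x^{c(\rho)}
 =d^n\,\frac{x(x+1)\cdots(x+n-1)}{n!}
 \le d^n(1+\kappa^{-1})^n\,\frac{n^n}{n!}\,,
\end{equation*}
and $n^n/n!\le e^n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a regular S-matrix. Then $\Xi(s):\F(W_R)\to\Hil$ is nuclear for all
\begin{equation*}
 s>s_{\min}:=\frac2{m_\circ}\Big(3+\log\big(d\,\sigma\,(1+\kappa^{-1})\big)\Big)\,.
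\end{equation*}
\end{theorem}
\begin{proof}
In our units $m_\circ=1$, so $s>4$. By Prop.~\ref{prop:BW}, $\Xi(s)A=\sum_{n\ge0}\Xi_n(s)A$, where $\Xi_0(s)$ has rank one and
\begin{equation*}
 \Xi_n(s)A=e^{\frac\pi2\one\cdot L}U_s(A\Omega)_n\in\Hil_n\,,\qquad n\ge1\,.
\end{equation*}
We factor $\Xi_n(s)$ through $R$. Let $\Psi=(A\Omega)_n$ and $\Lambda=\{\frac\pi2-\eps,\frac\pi2+\eps\}^n$. By Prop.~\ref{prop:bound} and Lemma~\ref{lem:shift}, $U_{s-1}\Psi$ lies in $\dom e^{\bla\cdot L}$ for $\bla\in\Lambda$ and for $\bla=\frac\pi2\one$. Using Lemma~\ref{lem:shift} and the identity $\sech(\eps q)\cdot\frac12(e^{\eps q}+e^{-\eps q})=1$ in each variable, we get
\begin{equation*}
 \Xi_n(s)A=e^{-H}e^{\frac\pi2\one\cdot L}U_{s-1}\Psi
 =e^{-H}K\;2^{-n}\sum_{\bla\in\Lambda}e^{\bla\cdot L}U_{s-1}\Psi
 =R\,YA\,,
\end{equation*}
where
\begin{equation*}
 YA:=2^{-n}\sum_{\bla\in\Lambda}\big[e^{H}u_{s-2}(\,\cdot-i\bla)\big]\,e^{\bla\cdot L}U_1\Psi\,.
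\end{equation*}
For $\bla\in\Lambda$ we have $\sin\lambda_j=\cos\eps\ge\frac12$. By \eqref{eq:modulus}, the multiplier in square brackets is therefore bounded in modulus by $e^{-(s-4)H/2}\le e^{-n(s-4)/2}$. With Prop.~\ref{prop:bound}, this gives $\|Y\|\le C\sigma^ne^{-n(s-4)/2}$.

Since $RY=\Xi_n(s)$ takes its values in the range of $P_n$, Lemmas~\ref{lem:compress} and~\ref{lem:trace} imply
\begin{equation*}
 \|\Xi_n(s)\|_1\le\Tr(P_nR)\,\|Y\|\le C\,\Big(d\,\sigma\,(1+\kappa^{-1})\,e^{3-s/2}\Big)^n\,.
\end{equation*}
For $s>s_{\min}$ these bounds are summable over $n$, so $\Xi(s)$ is nuclear.
\end{proof}

Thm.~\ref{thm:main} contains \cite[Thm.~5.3]{AL}, which is the special case where $S$ has the intertwining property and $S(0)=-F$.

\medskip

We close with the consequences for local observables. The algebra of a double cone $\mathcal O=(W_R+a)\cap(W_L+b)$ is defined as $\F(\mathcal O)=\F(W_L+a)'\cap\F(W_R+b)'$, where the wedge algebras are translates of $\F(W_L)$ and $\M$. Prop.~\ref{prop:BW} and Takesaki's theorem give the duality $\F(W_L)=\M'$. In this situation, nuclearity of $\Xi(s)$ implies that for $\sqrt{-(a-b)^2}>s$, the algebra $\F(\mathcal O)$ is the hyperfinite type III$_1$ factor and has $\Omega$ as a cyclic vector \cite{BL,L08}. Cyclicity for one double cone in turn implies that the model is asymptotically complete and has the factorizing scattering operator determined by $S$ \cite[Sect.~5]{LS}. These results and Thm.~\ref{thm:main} combine to the following statement.

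\begin{corollary}
For every regular S-matrix $S$, the algebras of all double cones with $\sqrt{-(a-b)^2}>s_{\min}$ are hyperfinite type III$_1$ factors with cyclic vacuum, and the model solves the inverse scattering problem for $S$.
\end{corollary}

The corollary covers all regular diagonal S-matrices, whatever their value at $\te=0$. It also covers the S-matrices of the $O(N)$ $\sigma$-models, $N\ge3$ \cite{ZZ}, which are regular by \cite{LS}. As in \cite{AL}, the size of the double cones is bounded from below, and our estimates do not decide whether $\Xi(s)$ is nuclear for small $s$.

\end{document}
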